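\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\def\vA{\mathbf{A}} \def\vD{\mathbf{D}} \def\vM{\mathbf{M}}
\def\vd{\mathbf{d}} \def\ve{\mathbf{e}} \def\vr{\mathbf{r}}
\def\vu{\mathbf{u}} \def\vv{\mathbf{v}} \def\vw{\mathbf{w}}
\def\vx{\mathbf{x}} \def\vz{\mathbf{z}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[The full spark theorem for $\ell_1$-synthesis]{A short proof of the full spark theorem for the $\ell_1$-synthesis method}
\author{Claude}
\date{Autonomous unpublished manuscript}

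\begin{abstract}
The $\ell_1$-synthesis method recovers signals that are sparse in a dictionary $\vD$ from measurements taken by a matrix $\vA$. For real full spark dictionaries, Chen, Wang and Wang showed that three conditions coincide: the dictionary null space property of $\vA$, its strong version, and the ordinary null space property of $\vA\vD$. We give a short proof based on one extremal null vector. We also prove in a few lines their theorem that the first two conditions coincide for every real dictionary. The full spark theorem was stated for complex scalars as well. A $3\times4$ dictionary shows that this statement is false, and also disproves a conjecture from the same paper. Our argument gives every implication that remains true over $\C$, and the whole equivalence when the number of measurements is at most half the dimension.
\end{abstract}

\maketitle

\section{Introduction}

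In compressed sensing, a vector with at most $s$ nonzero entries is to be found from its image under a matrix $\vM$ with a nontrivial kernel. Minimizing the $\ell_1$ norm finds every such vector exactly when $\vM$ has the \emph{null space property of order $s$} ($s$-NSP) \cite{DE,GN}:
\[
\|\vv_T\|_1<\|\vv_{T^c}\|_1\qquad\text{for all }\vv\in\ker\vM\setminus\{0\}\text{ and all }|T|\le s.
\]

Often the signal $\vz_0$ is sparse only in a redundant dictionary, or frame, $\vD$. This means that $\vz_0=\vD\vx_0$ with $\vx_0$ sparse. Given the measurements $\vA\vz_0$, the \emph{$\ell_1$-synthesis method} computes
\[
\hat\vx\in\arg\min\{\|\vx\|_1:\ \vA\vD\vx=\vA\vz_0\},\qquad \hat\vz=\vD\hat\vx .
\]
The work in \cite{RSV} gives conditions under which the coefficients $\vx_0$ are recovered. Chen, Wang and Wang \cite{CWW} characterize recovery of the signal alone by a condition called $\vD$-NSP, and they derive stability from a strong form of it, $\vD$-SNSP. Their main theorem \cite[Theorem 7.2]{CWW}, announced in \cite{CWWc}, says that for a full spark frame both conditions amount to the NSP of $\vA\vD$. This result motivates the study of $\vA\vD$ in \cite{CCL} and is discussed in \cite{MBKW}. The work in \cite{Chen} extends the two conditions to atomic norms.

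The only earlier proof that we know is the original one. It first extends the $\vD$-NSP inequality to $\ker\vD$ by a perturbation. It then makes the inequality uniform by compactness, and deduces an error bound for the recovered coefficients \cite[Lemmas 7.4, 6.3 and 6.4]{CWW}. Finally it quotes the equivalence between such a bound and NSP.

\subsection{Overview and main results}
Our main result is a direct proof of the full spark theorem, given in Section~\ref{sec:full}. We take the vector of $\ker(\vA\vD)$ that violates NSP the most. One triangle inequality shows that no correction from $\ker\vD$ can repair it, and moving it along a line gives a contradiction. The proof needs no recovery estimate, no auxiliary lemma and no quoted result.

The statement in \cite{CWW} requires two corrections. First, one must assume $\ker\vA\ne\{0\}$, as the original proof does. Second, the theorem is asserted over both $\R$ and $\C$, but over $\C$ the $\vD$-NSP implies neither of the other two conditions (Example~\ref{ex:small}). We prove the real theorem in full, together with all the remaining complex implications. Section~\ref{sec:complex} restores the whole complex equivalence when $2\rank\vA<d+s$, where $d$ is the dimension of the signal.

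The second result, in Section~\ref{sec:strong}, is a short proof that $\vD$-NSP and $\vD$-SNSP agree for every real frame \cite[Theorem 5.5]{CWW}. It replaces the three lemmas and the semicontinuity argument of \cite[Section 10.2]{CWW}, and it is not needed for Section~\ref{sec:full}. The complex version is conjectured in \cite[Section 5]{CWW}, and Example~\ref{ex:small} disproves it.

Several ingredients come from earlier work. The direction of our perturbation, a lift of a vector of $\ker\vA$ to the support of a vector of $\ker\vD$, is adapted from \cite[Lemma 7.4]{CWW}. The extremal ratio is a form of the classical null space constant, whose extremal vectors are studied, for example, in \cite{ZKVRM}. Generators of an orthant section of $\ker\vD$ appear in \cite[Section 10.2]{CWW}; we use those of $\ker(\vA\vD)$ instead. The difference between $\R$ and $\C$ reflects a known fact: unique minimizers are sharp for polyhedral norms, but need not be sharp for group sparsity norms \cite{FNT}. The step that shortens the main proof is inequality \eqref{eq:key}.

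\subsection{Notations and setup}
The field $\F$ is $\R$ or $\C$, and $s$ is a positive integer. A \emph{frame} is a matrix $\vD\in\F^{d\times n}$ of rank $d$, and the sensing matrix is $\vA\in\F^{m\times d}$. The frame is \emph{full spark} if any $d$ of its columns are linearly independent. Equivalently, each nonzero vector of $\ker\vD$ has more than $d$ nonzero entries. For $T\subset\{1,\dots,n\}$, the vector $\vv_T$ agrees with $\vv$ on $T$ and vanishes on the complement $T^c$. We write $v_i$ for the entries of $\vv$ and $\supp\vv$ for its support.

\section{Null space properties for a frame}

Both definitions below are due to \cite{CWW}.

\begin{definition}[$\vD$-NSP]
The matrix $\vA$ has \emph{$s$-$\vD$-NSP} if, whenever $|T|\le s$ and $\vD\vv\in\ker\vA\setminus\{0\}$, some $\vu\in\ker\vD$ satisfies
\begin{equation}\label{eq:nsp}
\|\vv_T+\vu\|_1<\|\vv_{T^c}\|_1 .
\end{equation}
\end{definition}

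\begin{definition}[$\vD$-SNSP]
The matrix $\vA$ has \emph{$s$-$\vD$-SNSP} if there is $c>0$ such that, whenever $|T|\le s$ and $\vv\in\ker(\vA\vD)$, some $\vu\in\ker\vD$ satisfies
\begin{equation}\label{eq:snsp}
\|\vv_T+\vu\|_1+c\|\vD\vv\|_2\le\|\vv_{T^c}\|_1 .
\end{equation}
\end{definition}

The second property clearly implies the first. Note also that if $\vD\vv=0$, then \eqref{eq:snsp} holds for every $c$ with $\vu=-\vv$.

\section{$\vD$-NSP and $\vD$-SNSP}\label{sec:strong}

Over $\R$ the two properties coincide, because \eqref{eq:snsp} has to be checked on finitely many vectors only. We use the standard fact that a cone in $\R^n$ defined by finitely many homogeneous linear inequalities is the set of nonnegative combinations of finitely many vectors \cite[Theorem 19.1]{Roc}.

\begin{theorem}[{\cite[Theorem 5.5]{CWW}}]\label{thm:equiv}
Let $\F=\R$ and let $\vD$ be any frame. Then $\vA$ has $s$-$\vD$-NSP if and only if it has $s$-$\vD$-SNSP.
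\end{theorem}

\begin{proof}
Assume $s$-$\vD$-NSP. Fix $|T|\le s$ and a closed orthant $O$ of $\R^n$, and let $\vr_1,\dots,\vr_L$ generate the cone $O\cap\ker(\vA\vD)$. For small enough $c>0$, each $\vr_j$ satisfies \eqref{eq:snsp} with some $\vu_j\in\ker\vD$: use \eqref{eq:nsp} if $\vD\vr_j\ne0$, and take $\vu_j=-\vr_j$ otherwise. Given $\vv=\sum_j\lambda_j\vr_j$ with $\lambda_j\ge0$, put $\vu=\sum_j\lambda_j\vu_j$. Then
\begin{align*}
\|\vv_T+\vu\|_1+c\|\vD\vv\|_2
&\le\sum_j\lambda_j\big(\|(\vr_j)_T+\vu_j\|_1+c\|\vD\vr_j\|_2\big)\\
&\le\sum_j\lambda_j\|(\vr_j)_{T^c}\|_1=\|\vv_{T^c}\|_1,
\end{align*}
where the equality holds because the $\vr_j$ lie in one orthant. Now take the smallest $c$ over the finitely many pairs $(T,O)$.
\end{proof}

\section{Full spark case}\label{sec:full}

We begin with an example that determines what can be true over $\C$.

\begin{example}\label{ex:small}
Let $\F=\C$, $\omega=e^{2\pi i/3}$, and
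\[
\vD=\begin{bmatrix}1&0&0&-1/3\\0&1&0&-1/3\\0&0&1&-1/3\end{bmatrix},
\qquad
\vA=\begin{bmatrix}1&1&1\\ \omega&\omega^2&1\end{bmatrix}.
\]
The kernel of $\vD$ is spanned by $(1,1,1,3)$. Hence $\vD$ is full spark, and $\vA\vD$ fails $1$-NSP on $T=\{4\}$. Nevertheless $\vA$ has $1$-$\vD$-NSP, as we verify in Section~\ref{sec:proofs}. By the next theorem, $\vA$ does not have $1$-$\vD$-SNSP.
\end{example}

\begin{theorem}[{cf.\ \cite[Theorem 7.2]{CWW}}]\label{thm:main}
Let $\vD$ be full spark and $\ker\vA\ne\{0\}$. Consider the conditions
\begin{enumerate}
\item[(a)] $\vA\vD$ has $s$-NSP;
\item[(b)] $\vA$ has $s$-$\vD$-SNSP;
\item[(c)] $\vA$ has $s$-$\vD$-NSP.
\end{enumerate}
If $\F=\R$, all three are equivalent. If $\F=\C$, then \textup{(a)}$\Leftrightarrow$\textup{(b)}$\Rightarrow$\textup{(c)}.
\end{theorem}

\begin{remark}
The hypothesis on $\ker\vA$ cannot be dropped. For injective $\vA$, conditions (b) and (c) always hold, while (a) fails over both fields for the frame of Example~\ref{ex:small}.
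\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Under (a), each function $\|\vv_{T^c}\|_1-\|\vv_T\|_1$ with $|T|\le s$ has a positive minimum on the unit sphere of $\ker(\vA\vD)$. This gives (b) with $\vu=0$, and (b) gives (c).

Suppose now that (c) holds and that (a) fails on a set $T$. Among all $\vv\in\ker(\vA\vD)$ with $\|\vv_T\|_1=1$, choose one that minimizes $\theta=\|\vv_{T^c}\|_1$. The candidates with $\|\vv_{T^c}\|_1\le1$ form a nonempty compact set, so $\vv$ exists and $0\le\theta\le1$. By homogeneity, the function
\[
\phi(\vx)=\|\vx_{T^c}\|_1-\theta\|\vx_T\|_1
\]
is nonnegative on $\ker(\vA\vD)$, and $\phi(\vv)=0$. In particular $\phi(\vu)\ge0$ for all $\vu\in\ker\vD$, so for every $\vx$,
\begin{equation}\label{eq:key}
\begin{aligned}
\|\vx_T+\vu\|_1&=\|\vx_T+\vu_T\|_1+\|\vu_{T^c}\|_1\\
&\ge\theta\|\vx_T+\vu_T\|_1+\theta\|\vu_T\|_1\ge\theta\|\vx_T\|_1 .
\end{aligned}
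\end{equation}
Therefore (c) yields
\begin{equation}\label{eq:pos}
\phi(\vx)>0\qquad\text{whenever }\vD\vx\in\ker\vA\setminus\{0\}.
\end{equation}

Since $\phi(\vv)=0$, this forces $\vD\vv=0$. By full spark, the columns indexed by $\supp\vv$ span $\F^d$. So there is $\vw$ with $\supp\vw\subset\supp\vv$ and $\vD\vw\in\ker\vA\setminus\{0\}$. For $t\in\R$ put $f(t)=\phi(\vv+t\vw)$. Then $f(0)=0$, and \eqref{eq:pos} gives $f(t)>0$ for $t\neq0$.

If $\F=\R$, then $\vv+t\vw$ has the same signs as $\vv$ for small $|t|$. So $f$ is affine near $0$ and cannot have a strict minimum there. This contradiction proves (c)$\Rightarrow$(a).

If $\F=\C$, then $f$ is still differentiable at $0$, because $\supp\vw\subset\supp\vv$. Hence $f'(0)=0$. But (b) and \eqref{eq:key} would give $f(t)\ge c|t|\,\|\vD\vw\|_2$. So (b) fails, which proves (b)$\Rightarrow$(a).
\end{proof}

Full spark was used only to find $\vw$. The theorem therefore holds whenever the span of every linearly dependent set of columns contains a nonzero vector of $\ker\vA$. For instance, it is enough that any $\rank\vA+1$ columns of $\vD$ be independent.

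\section{What remains true for complex frames?}\label{sec:complex}

The proof of \cite[Lemma 7.4]{CWW} relies on the identity $|a+b|+|a-b|=2|a|$ for $|b|<|a|$. For complex numbers this identity requires $b/a$ to be real. When there are few measurements, there is room to impose this requirement on $\vw$.

\begin{proposition}\label{prop:complex}
Let $\F=\C$, let $\vD$ be full spark, and let $s\le d$. If $2\rank\vA<d+s$, then \textup{(a)}, \textup{(b)} and \textup{(c)} are equivalent.
\end{proposition}

\begin{proof}
We have $\rank\vA<d$, so only (c)$\Rightarrow$(a) is left to prove. Suppose that (c) holds and (a) fails on $T$. Enlarging $T$ preserves the failure, so we may assume $|T|=s$. Take $\vv$ and $\phi$ as in the proof of Theorem~\ref{thm:main}. As before $\vD\vv=0$, so we can choose $G\subset\supp\vv\setminus T$ with $|G|=d-s$.

The vectors $\vw$ supported on $T\cup G$ with $w_i/v_i\in\R$ for all $i\in G$ form a real vector space of dimension $d+s$. The range of $\vA$ has real dimension $2\rank\vA<d+s$, so some nonzero $\vw$ in this space satisfies $\vA\vD\vw=0$. Full spark gives $\vD\vw\ne0$. By \eqref{eq:pos}, $f(t)=\phi(\vv+t\vw)$ has a strict minimum at $t=0$. However, for small real $t$ the function $\|(\vv+t\vw)_{T^c}\|_1$ is affine and $\|(\vv+t\vw)_T\|_1$ is convex. So $f$ is concave near $0$, a contradiction.
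\end{proof}

Example~\ref{ex:small} has $2\rank\vA=d+s=4$, so equality cannot be allowed in Proposition~\ref{prop:complex}. Requiring unit norm columns does not rescue the general complex statement either, as the next example shows.

\begin{example}\label{ex:coherent}
Let $\omega=e^{2\pi i/9}$ and $0<\epsilon\le1/9$. With $\ve_1,\dots,\ve_{10}$ the standard basis of $\C^{10}$, put
\[
\vD=[\ve_1,\dots,\ve_9,\vd_+,\vd_-],\qquad
\vd_\pm=-\epsilon(\ve_1+\dots+\ve_9)\pm\sqrt{1-9\epsilon^2}\,\ve_{10}.
\]
All columns have unit norm, and $|\langle\vd_+,\vd_-\rangle|=1-18\epsilon^2$ can be arbitrarily close to $1$. The kernel of $\vD$ is spanned by $(1,\dots,1,a,a)$ with $a=1/(2\epsilon)\ge9/2$. Hence $\vD$ is full spark and fails $2$-NSP on $T=\{10,11\}$. Yet any $\vA$ whose kernel is spanned by $(\omega,\omega^2,\dots,\omega^9,0)$ has $2$-$\vD$-NSP.
\end{example}

\section{Proofs for the examples}\label{sec:proofs}

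Both verifications use the following estimate.

\begin{lemma}\label{lem:roots}
Let $N\ge3$, $\omega=e^{2\pi i/N}$ and $t\in\C$. Then $S=\sum_{j=1}^N|t+\omega^j|$ satisfies $S>N|t|$ and $S\ge N$.
\end{lemma}

\begin{proof}
Apply the triangle inequality to $\sum_j(t+\omega^j)=Nt$ and to $\sum_j\omega^{-j}(t+\omega^j)=N$. The first inequality is strict because the points $t+\omega^j$ are not collinear.
\end{proof}

\subsection{Proof for Example~\ref{ex:small}}
The kernel of $\vA$ is spanned by $(\omega,\omega^2,1)$. Up to a nonzero factor, every $\vx$ with $\vD\vx\in\ker\vA\setminus\{0\}$ therefore has the form
\[
\vx=(t+\omega,\ t+\omega^2,\ t+1,\ 3t),\qquad t\in\C .
\]
We check \eqref{eq:nsp} for $\vx$; the case $T=\emptyset$ is trivial. For $T=\{4\}$ take $\vu=-t(1,1,1,3)$. Lemma~\ref{lem:roots} gives $\|\vx_T+\vu\|_1=3|t|<\|\vx_{T^c}\|_1$.

For $T=\{j\}$ with $j\le3$ take $\vu=0$. Since $\omega x_1+\omega^2x_2+x_3=0$, we have $|x_j|\le\|\vx_{T^c}\|_1-3|t|$. This proves \eqref{eq:nsp} when $t\ne0$. When $t=0$, inequality \eqref{eq:nsp} reads $1<2$. \qed

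\subsection{Proof for Example~\ref{ex:coherent}}
Here it suffices to consider
\[
\vx=(t+\omega,\dots,t+\omega^9,\ at,\ at),\qquad t\in\C .
\]
Let $S=\sum_{j=1}^9|x_j|$. For $T=\{10,11\}$ take $\vu=-t(1,\dots,1,a,a)$. Lemma~\ref{lem:roots} gives $\|\vx_T+\vu\|_1=9|t|<S=\|\vx_{T^c}\|_1$.

Any other $T$ with $|T|\le2$ carries at most half of the $\ell_1$ mass of the last two entries. It carries less than half of the mass of the first nine, since the lemma gives $|x_j|\le|t|+1<2S/9$ for $j\le9$. Hence \eqref{eq:nsp} holds with $\vu=0$. \qed

\begin{thebibliography}{99}

\bibitem{CCL} P.~G. Casazza, X.~Chen, and R.~G. Lynch. Preserving injectivity under subgaussian mappings and its application to compressed sensing. arXiv:1710.09972.

\bibitem{Chen} X.~Chen. A unified recovery of structured signals using atomic norm. arXiv:2207.06484.

\bibitem{CWW} X.~Chen, H.~Wang, and R.~Wang. A null space analysis of the $\ell_1$-synthesis method in dictionary-based compressed sensing. \emph{Appl. Comput. Harmon. Anal.}, 37:492--515, 2014. Numbering follows arXiv:1306.6399.

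\bibitem{CWWc} X.~Chen, H.~Wang, and R.~Wang. A null space property approach to compressed sensing with frames. arXiv:1302.7074.

\bibitem{DE} D.~L. Donoho and M.~Elad. Optimally sparse representation in general (nonorthogonal) dictionaries via $\ell^1$ minimization. \emph{Proc. Natl. Acad. Sci. USA}, 100:2197--2202, 2003.

\bibitem{FNT} J.~Fadili, T.~T.~A. Nghia, and T.~T.~T. Tran. Sharp, strong and unique minimizers for low complexity robust recovery. arXiv:2111.05444.

\bibitem{GN} R.~Gribonval and M.~Nielsen. Sparse representations in unions of bases. \emph{IEEE Trans. Inform. Theory}, 49:3320--3325, 2003.

\bibitem{MBKW} M.~M\"arz, C.~Boyer, J.~Kahn, and P.~Weiss. Sampling rates for $\ell^1$-synthesis. arXiv:2004.07175.

\bibitem{RSV} H.~Rauhut, K.~Schnass, and P.~Vandergheynst. Compressed sensing and redundant dictionaries. \emph{IEEE Trans. Inform. Theory}, 54:2210--2219, 2008.

\bibitem{Roc} R.~T. Rockafellar. \emph{Convex Analysis}. Princeton University Press, 1970.

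\bibitem{ZKVRM} M.~Zhao, M.~D. Kaba, R.~Vidal, D.~P. Robinson, and E.~Mallada. Sparse recovery over graph incidence matrices. arXiv:1803.09631.

\end{thebibliography}

\end{document}
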